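\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\head}[1]{\par\vspace{.5cm}\noindent\textbf{#1}\par\nopagebreak\vspace{.2cm}}
\newcommand{\item}[1]{}
\newcommand{\para}[1]{\par\vspace{.2cm}\textbf{#1}}

\begin{document}

\begin{center}
\textbf{TRIPLE JUNCTIONS OF GRAPHS MOVING BY MEAN CURVATURE:\\
SHORT-TIME EXISTENCE FROM SCALAR SCHAUDER THEORY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Freire's theorem that three graphs over a
planar domain, meeting along a curve at angles $2\pi/3$, can be moved
by mean curvature for a short time in parabolic H\"older spaces. From
parabolic theory we use only the solvability of the Dirichlet and
oblique derivative problems for one linear equation. The initial data
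need only be of class $C^{2+\alpha}$.
\end{abstract}

\head{0. Introduction: three graphs with a common edge.}

Our aim is a simple construction of the mean curvature motion of three
graphs in $\R^3$ which share a moving boundary curve and meet there at
equal angles.

For curves in the plane, short-time existence goes back to
\cite{BronsardReitich}. For graphs in $\R^3$ it is the main theorem of
\cite{Freire}. There a change of unknowns from \cite{BaconneauLunardi}
gives a parabolic system with non-local terms of top order, and the
complementarity (Lopatinskii--Shapiro) condition is checked by
computing a determinant. Clusters which need not be graphs are
treated in \cite{DGK}, again through a non-local system. The linear
theory in that paper combines weak solutions, localization, the
complementarity condition and Solonnikov's theory of systems. A third
approach, for smooth clusters in any codimension, is that of
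\cite{SchulzeWhite}. It uses elliptic regularization and a regularity
theorem for Brakke flows, and the initial cluster is attained in $C^1$
at the junction.

The proof below needs none of these tools. It rests on two
observations. First, the tangential motion of the sheets does not have
to be prescribed. We keep the underdetermined equation `normal
velocity equals mean curvature' for three parametrizations, and solve
it with an approximate right inverse of its linearization. Second,
this inverse can be written down. In suitable coordinates the three
linearized equations have the same principal part along the junction,
so one $\R^3$-valued solution $Y$ of a Neumann problem can serve as a
displacement of all three sheets. The sheets then stay attached
automatically, and the linearized angle condition just prescribes
$\frac32$ times the conormal derivative of $Y$.

The closest precedent is \cite[Section 3]{SchulzeWhite}. There a given
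flow near three half-planes is written as a solution of the heat
equation plus a vertical term vanishing on the edge, and is estimated
by scalar Schauder theory. We use a splitting of the same kind to
construct the flow, starting from curved sheets. A reduction to scalar
problems also appears in \cite{Lee}, for minimal surfaces near a flat
triple junction. Solving an underdetermined equation by iteration is a
classical idea; see \cite{Graves}.\vspace{.2cm}

We now state the problem. Let $\Omega\subset\R^2$ be a bounded domain
with inner unit normal $\omega$. A \emph{configuration} at time $t$
is given by a simple closed curve $\Gamma_t$ bounding a disk
$D^1_t=D^2_t$ with closure in $\Omega$, the complementary domain
$D^3_t=\Omega\setminus\overline{D^1_t}$, and functions $w^I(\cdot,t)$
on $\overline{D^I_t}$, $I=1,2,3$, such that
\[
w^1=w^2=w^3\ \mbox{ and }\ N^1+N^2=N^3\ \mbox{ on }\Gamma_t,\qquad
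d_\omega w^3=0\ \mbox{ on }\partial\Omega. \tag{BC}
\]
Here $v^I=(1+|Dw^I|^2)^{1/2}$, and $N^I=(-Dw^I,1)/v^I$ is the upward
unit normal. The induced metric is
$g^I_{ab}=\delta_{ab}+\partial_aw^I\partial_bw^I$, and the mean
curvature is $H^I=g^{Iab}\partial_{ab}w^I/v^I$, with summation over
$a,b$. The graphs move by mean curvature if
\[
\partial_tw^I-g^{Iab}\partial_{ab}w^I=0\quad\mbox{in }
E^I_T=\bigcup_{0\le t\le T}D^I_t\times\{t\}. \tag{MCM}
\]
A subscript $0$ indicates the value at $t=0$. Fix $\alpha\in(0,1)$.

\para{Theorem.} \emph{Let $\partial\Omega$ and $\Gamma_0$ be of class
$C^{2+\alpha}$, and let $w^I_0\in C^{2+\alpha}(\overline{D^I_0})$.
Suppose that:}

\emph{(1) the $w_0^I$ form a configuration;}

\emph{(2) $H^1_0+H^2_0=H^3_0$ on $\Gamma_0$.}

\noindent\emph{Then there are $T>0$, depending only on the initial
data, domains $E^I_T\subset\Omega\times[0,T]$ and functions
$w^I\in C^{2+\alpha,1+\alpha/2}(\overline{E^I_T})$ with
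$w^I(\cdot,0)=w^I_0$, which solve {\rm(MCM)} and form a configuration
for each $t\in[0,T]$.}\vspace{.3cm}

\emph{Notation.} Write $[f]_x^{(\beta)}$ and $[f]_t^{(\beta)}$ for the
H\"older seminorms in space and in time. The parabolic H\"older norms
are
\begin{align*}
\|f\|_\alpha&=\sup|f|+[f]_x^{(\alpha)}+[f]_t^{(\alpha/2)},\\
\|f\|_{1+\alpha}&=\sup|f|+\|Df\|_\alpha+[f]_t^{((1+\alpha)/2)},\\
\|f\|_{2+\alpha}&=\sup|f|+\|\partial_tf\|_\alpha+\|Df\|_{1+\alpha}.
\end{align*}
On $\Gamma_0\times[0,T]$ they are formed with tangential derivatives.
We always take $T\le1$. Constants $C$ depend on $\alpha$, the initial
data and any parameter shown as a subscript, but never on $T$. We set
$e_3=(0,0,1)$, $\epsilon^1=\epsilon^2=1$ and $\epsilon^3=-1$. The index
$I$ is summed only where a sum is written.\vspace{.3cm}

\emph{Remarks.}

(1) The theorem of \cite{Freire} is this statement with
$\partial\Omega$, $\Gamma_0$ and $w_0^I$ of class $C^{3+\alpha}$. For
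clusters without an outer boundary, $C^{2+\alpha}$ data were already
allowed in \cite{DGK}. The contribution here is the proof.

(2) As in \cite{Freire}, no assertion is made about
uniqueness.\vspace{.3cm}

\emph{Outline.} Section 1 contains the linear algebra at the junction.
In Section 2 we pose the problem on the initial domains, and in
Section 3 we linearize it. Section 4 proves the theorem, given an
approximate right inverse, which is constructed in Section 5.

\head{1. The initial junction.}

Let $G^I(x)=(x,w^I_0(x))$. Parametrize $\Gamma_0$ counterclockwise by
$\gamma(s)$, $s\in\R/\ell\mathbb{Z}$, where $s$ is arc length on the
space curve $G^I(\Gamma_0)$. Then $\gamma\in C^{2+\alpha}$, and the
unit tangent $\tau=DG^I(\gamma')$ does not depend on $I$. The conormal
$\nu^I=\epsilon^IN_0^I\times\tau$ is tangent to the $I$-th sheet, so
\[
\nu^I=DG^I(m^I),
\]
where $m^I\in C^{1+\alpha}(\Gamma_0;\R^2)$ is its horizontal part. The
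frame $\tau,\nu^I,N_0^I$ is orthonormal, and
\[
\tau\times\nu^I=\epsilon^IN^I_0. \tag{1.1}
\]
The vertical component of (1.1) reads
$\det(\gamma',m^I)=\epsilon^I/v_0^I$. Hence $m^I$ is transversal to
$\Gamma_0$ and points into $D^I_0$.

\para{Lemma 1.1.} \emph{At each point of $\Gamma_0$:}

\emph{(i) $\sum_I(N_0^I\cdot z)N_0^I=\frac32z$ for every $z\perp\tau$;}

\emph{(ii) the vector $V=\frac23\sum_IH_0^IN_0^I$ satisfies
$N^I_0\cdot V=H_0^I$ for $I=1,2,3$.}

\para{Proof.} Since $N_0^1+N_0^2=N_0^3$, we have
$N_0^1\cdot N_0^2=-\frac12$ and
$N_0^1\cdot N_0^3=N_0^2\cdot N_0^3=\frac12$. This gives (i) for
$z=N_0^1$ and $z=N_0^2$, which are a basis of $\tau^\perp$. Now choose
$z\perp\tau$ with $N_0^I\cdot z=H_0^I$ for $I=1,2$. By hypothesis (2)
the same holds for $I=3$, and then $z=V$ by (i). \hfill$\Box$

\head{2. The problem on the initial domains.}

\textbf{2.1. Displacements.} We look for parametrizations
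$F^I=G^I+X^I$ of the moving sheets. Let $\X_T$ be the space of triples
$X=(X^1,X^2,X^3)$, with
$X^I\in C^{2+\alpha,1+\alpha/2}(\overline{D_0^I}\times[0,T];\R^3)$,
such that
\begin{gather*}
X^I=0\ \mbox{ at }t=0,\qquad X^1=X^2=X^3\ \mbox{ on }\Gamma_0,\\
X^3\parallel e_3\ \mbox{ and }\ d_\omega X^3=0\ \mbox{ on }\partial\Omega.
\end{gather*}
Its norm is $\|X\|=\sum_I\|X^I\|_{2+\alpha}$. Call $X$
\emph{admissible} if $|DX^I|\le\frac12$ everywhere, in operator norm.

For a $3\times2$ matrix $p$ of rank two, with columns $p_1,p_2$, let
$\nn(p)=p_1\times p_2/|p_1\times p_2|$, and let $(h^{ab}(p))$ be the
inverse of $(p_a\cdot p_b)$. These are smooth functions of $p$. For
admissible $X$, the matrices $DF^I$ lie in a fixed compact set of
matrices of rank two, and we define $\Phi(X)=(P^1,P^2,P^3,B)$ by
\begin{align*}
P^I&=\nn(DF^I)\cdot\big(\partial_tF^I-h^{ab}(DF^I)\,\partial_{ab}F^I\big)
&&\mbox{on }\overline{D^I_0}\times[0,T],\\
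B&=\Big(\sum_I\epsilon^I\nn(DF^I)\Big)\times\tau
&&\mbox{on }\Gamma_0\times[0,T].
\end{align*}

\para{2.2. Recovering the graphs.}

\para{Lemma 2.1.} \emph{If $X\in\X_T$ is admissible and $\Phi(X)=0$,
then the $F^I$ parametrize graphs with all the properties stated in
the theorem.}

\para{Proof.} Write $F^I=(\varphi^I_t,u^I)\in\R^2\times\R$, with
$\varphi^I_t=\mathrm{id}+\xi^I_t$. Fix $t$ and $J\in\{1,2\}$. The
vector field equal to $\xi_t^J$ on $D_0^J$, to $\xi^3_t$ on
$\overline{D_0^3}$ and to $0$ outside $\Omega$ is continuous and
piecewise $C^1$, with derivative bounded by $\frac12$. So it is
$\frac12$-Lipschitz, and adding the identity gives a bi-Lipschitz
homeomorphism of $\R^2$ which is the identity outside $\Omega$.
Consequently $\Gamma_t=\varphi^I_t(\Gamma_0)$ is a simple closed
$C^{2+\alpha}$ curve in $\Omega$, the set $\varphi^J_t(D_0^J)$ is the
disk it bounds, and $\varphi^3_t(D_0^3)$ is the complementary domain.
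Set
\[
D^I_t=\varphi^I_t(D^I_0),\qquad w^I(\varphi^I_t(x),t)=u^I(x,t).
\]
Then $w^I(\cdot,0)=w_0^I$, and the $w^I$ agree on $\Gamma_t$.

\emph{Regularity.} Drop the index $I$. The map
$(x,t)\mapsto(\varphi_t(x),t)$ is a $C^1$ diffeomorphism with
Lipschitz inverse. By the chain rule, at corresponding points $Dw$ is
a smooth function of $DF$, while $D^2w$ and $\partial_tw$ are smooth
functions of $(DF,D^2F,\partial_tF)$. Moduli of continuity of the forms
$C(|x-x'|+|t-t'|^{(1+\alpha)/2})$ and
$C(|x-x'|^\alpha+|t-t'|^{\alpha/2})$ are preserved by a Lipschitz
change of variables which keeps $t$ fixed. Hence
$w\in C^{2+\alpha,1+\alpha/2}(\overline{E_T})$.

\emph{The equation.} Since $\det D\varphi_t>0$, the vector $\nn(DF)$
is the upward normal of the graph. Up to tangent vectors,
$\partial_tF$ equals $(\partial_tw)e_3$, and $\partial_{ab}F$ equals
$D^2w(\partial_a\varphi_t,\partial_b\varphi_t)e_3$. Therefore
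$P=(\partial_tw-g^{ab}\partial_{ab}w)/v$ at corresponding points, and
(MCM) holds.

\emph{Boundary conditions.} As $B=0$, the vector $N^1+N^2-N^3$ is a
multiple of $\tau$. It is also orthogonal to the common tangent vector
$DF^I(\gamma')=\tau+DX^I(\gamma')$. Since $|\gamma'|\le1$, we have
$\tau\cdot DF^I(\gamma')\ge\frac12$, so the multiple is zero. On
$\partial\Omega$ we have $\xi^3_t=0$ and $d_\omega\xi^3_t=0$. Thus
$D\varphi_t^3$ is the identity there, and
$d_\omega w^3=d_\omega w_0^3+e_3\cdot d_\omega X^3=0$. \hfill$\Box$

\head{3. The linearized operator.}

\textbf{3.1. Linearization.} Let
$L^I=\partial_t-g_0^{Iab}\partial_{ab}$, acting on each Cartesian
component separately. Differentiate the identities $|\nn(p)|^2=1$ and
$\nn(p)\cdot p_a=0$ at $p=DG^I$ in the direction $DX^I$. On $\Gamma_0$
this gives
\[
\nn'(DG^I)DX^I=-(N_0^I\cdot d_{\gamma'}X^I)\,\tau-(N_0^I\cdot d_{m^I}X^I)\,\nu^I.
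\]
Hence, by (1.1),
\[
\epsilon^I\big(\nn'(DG^I)DX^I\big)\times\tau=(N_0^I\cdot d_{m^I}X^I)N_0^I. \tag{3.1}
\]
The principal part of the linearization of $\Phi$ is therefore
\[
AX=\Big(\big(N_0^I\cdot L^IX^I\big)_{I=1,2,3},\ \ \sum_I(N_0^I\cdot d_{m^I}X^I)N_0^I\Big).
\]
We measure the values $y=(f^1,f^2,f^3,b)$ of $\Phi$ and $A$ by
$\|y\|=\sum_I\|f^I\|_\alpha+\|b\|_{1+\alpha}$.

\para{3.2. The remainder.} If $f$ and $k$ vanish at $t=0$, then
\begin{gather}
\|f\|_\alpha\le CT^{\alpha/2}\|f\|_{1+\alpha},\qquad
\|f\|_\alpha+\|Df\|_\alpha\le CT^{\alpha/2}\|f\|_{2+\alpha},\tag{3.2}\\
\|fk\|_{1+\alpha}\le CT^{\alpha/2}\|f\|_{1+\alpha}\|k\|_{1+\alpha}.\tag{3.3}
\end{gather}
Indeed, $\sup|f|$ and $[f]_t^{(\alpha/2)}$ are at most
$T^{1/2}[f]_t^{((1+\alpha)/2)}$, and
$[f]_x^{(\alpha)}\le C\sup|Df|\le CT^{\alpha/2}\|Df\|_\alpha$. This
proves the first inequality. The second follows by applying the first
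to $f$ and to $Df$. For (3.3), combine (3.2) with the product rule
$\|fk\|_{1+\alpha}\le C(\|f\|_\alpha\|k\|_{1+\alpha}+\|f\|_{1+\alpha}\|k\|_\alpha)$.

\para{Lemma 3.1.} \emph{For each $K$ there is $T_K>0$ with the
following property. If $T\le T_K$, then any $X,\tilde X\in\X_T$ of
norm at most $K$ are admissible, and}
\[
\|\Phi(X)-\Phi(\tilde X)-A(X-\tilde X)\|\le C_KT^{\alpha/2}\|X-\tilde X\|.
\]

\para{Proof.} Admissibility for small $T$ follows from (3.2). Put
$W=X-\tilde X$ and $\tilde F=G+\tilde X$, and drop the index $I$.

We have $P=\kappa(DF)\cdot JF$, where $JF=(\partial_tF,D^2F)$ and
$\kappa$ is smooth. The corresponding component of $AW$ is
$\kappa(DG)\cdot JW$. So the interior remainder is
\[
\big(\kappa(DF)-\kappa(DG)\big)\cdot JW+\big(\kappa(DF)-\kappa(D\tilde F)\big)\cdot J\tilde F.
\]
By the mean value formula its $\alpha$-norm is at most
$C_K(\|DX\|_\alpha\|W\|_{2+\alpha}+\|DW\|_\alpha)$. Now use (3.2).

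By (3.1), the remainder on $\Gamma_0$ is a signed sum of three terms
$(Q\,DW)\times\tau$, where
\[
Q=\int_0^1\big(\nn'(D\tilde F+\sigma DW)-\nn'(DG)\big)\,d\sigma.
\]
Here $\|Q\|_{1+\alpha}\le C_K$ and $\tau\in C^{1+\alpha}$. Both $Q$
and $DW$ vanish at $t=0$, so (3.3) applies. \hfill$\Box$

\head{4. The fixed-point argument.}

\textbf{4.1. Two scalar problems.} We use the following classical
results \cite[Chapter IV, Theorems 5.2 and 5.3]{LSU}. Let $U$ be a
bounded domain with $C^{2+\alpha}$ boundary. Let
$L=\partial_t-a^{ab}(x)\partial_{ab}$, with $(a^{ab})$ positive
definite and of class $C^\alpha$ on $\overline U$. Let
$f\in C^{\alpha,\alpha/2}(\overline U\times[0,T])$.\vspace{.2cm}

(D) \emph{If $f=0$ on $\partial U\times\{0\}$, there is a unique
$u\in C^{2+\alpha,1+\alpha/2}$ with $Lu=f$, $u(\cdot,0)=0$ and $u=0$
on $\partial U$. It satisfies $\|u\|_{2+\alpha}\le C\|f\|_\alpha$.}\vspace{.1cm}

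(N) \emph{Let $m\in C^{1+\alpha}(\partial U;\R^2)$ point strictly into
$U$, and let $b\in C^{1+\alpha,(1+\alpha)/2}(\partial U\times[0,T])$
vanish at $t=0$. There is a unique $u\in C^{2+\alpha,1+\alpha/2}$ with
$Lu=f$, $u(\cdot,0)=0$ and $d_mu=b$ on $\partial U$. It satisfies
$\|u\|_{2+\alpha}\le C(\|f\|_\alpha+\|b\|_{1+\alpha})$.}\vspace{.2cm}

The constants depend on $U,L,m,\alpha$ but not on $T\le1$. To see
this, extend the data to $[0,1]$ by keeping them constant in time
after $T$, which does not change their norms.

Fix a smooth function $\theta$ equal to $0$ near $\Gamma_0$ and to
$\pi/2$ near $\partial\Omega$. Set $\psi_1=\cos\theta$ and
$\psi_2=\sin\theta$.

\para{4.2. The iteration.} Let $\Y_T$ be the Banach space of all
$y=(f^1,f^2,f^3,b)$ with $\|y\|<\infty$ such that
\[
b\perp\tau,\qquad f^1=f^2=f^3=0\ \mbox{ and }\ b=0\ \mbox{ on }\Gamma_0\times\{0\}.
\]
The next statement is proved in Section 5.

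\para{Proposition 4.1.} \emph{There are $M,T_0>0$ such that for each
$T\le T_0$ there is a linear map $S:\Y_T\to\X_T$ with}
\[
\|Sy\|\le M\|y\|,\qquad\|ASy-y\|\le\tfrac14\|y\|,\qquad
\partial_t(Sy)=0\ \mbox{ on }\Gamma_0\times\{0\}.
\]

\para{Proof of the theorem.} Extend the field $V$ of Lemma 1.1 to a
map in $C^\alpha(\overline\Omega;\R^3)$. By (N), solve
$(\partial_t-\Delta)\hat Z=V$ on $\Omega\times[0,1]$ with zero initial
and Neumann data. The restrictions of $\psi_1\hat Z$ to the three
domains form an element $Z\in\X_1$, and $\partial_tZ=V$ on
$\Gamma_0\times\{0\}$.

Choose $T_1\le T_0$ so that $Z$ is admissible on $[0,T_1]$. With norms
taken on this interval, put
\[
R=2\|\Phi(Z)\|,\qquad K=\|Z\|+MR.
\]
Now fix $T\le\min(T_1,T_K)$ with $C_KMT^{\alpha/2}\le\frac14$, where
$T_K$ and $C_K$ come from Lemma 3.1. For $y\in\Y_T$ with $\|y\|\le R$,
the displacement $X=Z+Sy$ has norm at most $K$. So we may define
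\[
\Theta(y)=y-\Phi(Z+Sy).
\]
On $\Gamma_0\times\{0\}$ we have $B=0$ by hypothesis (1), and
$P^I=N_0^I\cdot V-H_0^I=0$ by Lemma 1.1(ii). Also $B\perp\tau$ by
definition. Hence $\Theta(y)\in\Y_T$. If $\tilde y$ is a second point
of the ball and $\tilde X=Z+S\tilde y$, then
\[
\Theta(y)-\Theta(\tilde y)=\big[(y-\tilde y)-AS(y-\tilde y)\big]
-\big[\Phi(X)-\Phi(\tilde X)-A(X-\tilde X)\big].
\]
Each bracket has norm at most $\frac14\|y-\tilde y\|$, by Proposition
4.1 and Lemma 3.1. Since $\|\Theta(0)\|\le R/2$, the map $\Theta$ is a
contraction of the closed ball of radius $R$ into itself. At its fixed
point $\Phi(Z+Sy)=0$, and Lemma 2.1 gives the theorem. \hfill$\Box$

\head{5. The approximate right inverse.}

\textbf{5.1. Common coordinates near the junction.} Define
\[
\Psi^I(s,r)=\gamma(s)+\int_s^{s+r}m^I(\gamma(\sigma))\,d\sigma .
\]
This map is of class $C^{2+\alpha}$, and at $r=0$ we have
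$\partial_s\Psi^I=\gamma'$ and $\partial_r\Psi^I=m^I$. So for some
$r_0>0$ it is a diffeomorphism from $(\R/\ell\mathbb{Z})\times[0,r_0]$
onto a collar of $\Gamma_0$ in $\overline{D^I_0}$, disjoint from
$\partial\Omega$. We identify the three collars through the
coordinates $(s,r)$. Each $d_{m^I}$ then becomes $\partial_r$ at
$r=0$.

In these coordinates the metric $g_0^I$ is of class $C^{1+\alpha}$. It
is the identity matrix at $r=0$, because $\tau,\nu^I$ are orthonormal.
The second-order coefficients of $L^I$ are given by the inverse
metric, so
\[
L^I-L^1=c_I^{ab}\partial_{ab}+c_I^a\partial_a,\qquad
c_I^{ab}\in C^{1+\alpha},\quad c_I^a\in C^\alpha,\quad c_I^{ab}|_{r=0}=0. \tag{5.1}
\]

\para{5.2. Proof of Proposition 4.1.} Let
$y=(f^1,f^2,f^3,b)\in\Y_T$. Each step below is linear in
$y$.\vspace{.2cm}

\emph{Step 1: vertical displacements which fix the junction.} For
$I=1,2$, let $\eta^I$ solve (D) for $L^I$ with right-hand side
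$v_0^If^I$. On $D_0^3$ put $\eta^3=\psi_1u_1+\psi_2u_2$. Here $u_1$
solves (D) for $L^3$ with right-hand side $\psi_1v_0^3f^3$, and $u_2$
solves (N) for $L^3$ with right-hand side $\psi_2v_0^3f^3$ and zero
normal derivative. The hypothesis of (D) holds in each case, by the
definitions of $\Y_T$ and $\psi_1$. We obtain
\[
\eta^I=0\ \mbox{ on }\Gamma_0,\qquad d_\omega\eta^3=0\ \mbox{ on }\partial\Omega,\qquad
\|\eta^I\|_{2+\alpha}\le C\|y\|.
\]
Since $\psi_1^2+\psi_2^2=1$, the difference $L^3\eta^3-v_0^3f^3$
involves only $u_1,u_2$ and their first derivatives in space. As
$N_0^I\cdot e_3=1/v_0^I$, (3.2) gives, for each $I$,
\[
\|N_0^I\cdot L^I(\eta^Ie_3)-f^I\|_\alpha\le CT^{\alpha/2}\|y\|. \tag{5.2}
\]

\emph{Step 2: one displacement which corrects the angles.} The vector
field
\[
b'=b-\sum_I\frac{d_{m^I}\eta^I}{v_0^I}\,N_0^I
\]
is orthogonal to $\tau$, vanishes at $t=0$, and satisfies
$\|b'\|_{1+\alpha}\le C\|y\|$. Apply (N) to each Cartesian component
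to find $Y:\overline{D_0^1}\times[0,T]\to\R^3$ with
\[
L^1Y=0,\qquad d_{m^1}Y=\tfrac23b'\ \mbox{ on }\Gamma_0,\qquad Y(\cdot,0)=0,\qquad
\|Y\|_{2+\alpha}\le C\|y\|.
\]

\emph{Step 3: using $Y$ on all three sheets.} For $0<\delta<r_0/2$,
let $\chi(r)$ be a smooth function with values in $[0,1]$, equal to
$1$ near $r=0$ and to $0$ for $r\ge\delta$, with $|\chi'|\le2/\delta$.
Through the coordinates $(s,r)$, and extension by zero, $\chi Y$ is
defined on each $\overline{D_0^I}$. Set
\[
(Sy)^I=\eta^Ie_3+\chi Y.
\]
On $\Gamma_0$ all three maps equal $Y$, and near $\partial\Omega$ the
third equals $\eta^3e_3$. Thus $Sy\in\X_T$, and
$\|Sy\|\le C_\delta\|y\|$. At $t=0$ we have $D^2Y=0$, so
$\partial_tY=0$. Hence $\partial_t(Sy)=0$ on $\Gamma_0\times\{0\}$.

By Lemma 1.1(i), the last component of $ASy$ is exactly
\[
(b-b')+\sum_I\big(N_0^I\cdot\tfrac23b'\big)N_0^I=b.
\]
For the other components, (5.1) and $L^1Y=0$ give
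\[
L^I(\chi Y)=\chi c_I^{ab}\partial_{ab}Y+\Lambda^I_\delta Y,
\]
where $\Lambda_\delta^I$ is a first-order operator in space, with
$C^\alpha$ coefficients depending on $\delta$. Since
$|c_I^{ab}|\le Cr$, we have $|\chi c_I^{ab}|\le C\delta$ and
$|D(\chi c_I^{ab})|\le C$. Therefore
$\|\chi c_I^{ab}\|_\alpha\le C\delta^{1-\alpha}$. Estimating
$\Lambda^I_\delta Y$ by (3.2) and adding (5.2), we find
\[
\|ASy-y\|\le\big(C\delta^{1-\alpha}+C_\delta T^{\alpha/2}\big)\|y\|.
\]
The constant $C$ is independent of $\delta$, because $\eta^I$ and $Y$
are. Choose $\delta$ so that the first term in parentheses is at most
$\frac18$; this fixes $M$. Then choose $T_0$ so that the second is at
most $\frac18$ for $T\le T_0$. \hfill$\Box$

\para{Remark.} Two facts take the place of the complementarity
condition: the principal parts agree along the junction, by (5.1), and
$\sum_IN_0^I\otimes N_0^I$ is invertible on $\tau^\perp$, by Lemma
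1.1(i). The first holds because, on every sheet, the principal part is
that of the heat operator of the induced metric.

\end{document}
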